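\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem{cor}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ser}{\mathrm{Ser}}
\newcommand{\Ind}{\mathrm{Ind}}

\title[Amenable groups of finite homological dimension]{Amenable groups of finite homological dimension and residual solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an amenable, residually rationally solvable group of finite homological dimension is solvable. The dimension is arbitrary and no finiteness property is assumed. More generally, a countable residually rationally solvable group of finite rational homological dimension is either solvable or has an infinite normal subgroup with a non-zero $L^2$-Betti number.
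\end{abstract}

\maketitle

\section{Introduction}

Groups are discrete throughout. A group is amenable if it carries a finitely additive invariant probability measure defined on all of its subsets. The amenable groups that can be built from finite and abelian groups by extensions and directed unions are called elementary amenable. By work of Hillman and Linnell (\cite{Hillman}, \cite{HL}), elementary amenable groups of finite integral cohomological dimension are virtually solvable. In \cite{Degrijse}, Degrijse posed the following question, which he learned from Kropholler.

\begin{question}
Must an amenable group $G$ with $\cd_{\Z}(G)<\infty$ have a solvable subgroup of finite index?
\end{question}

Degrijse gave a positive answer when $\cd_{\Z}(G)=2$ and $\Z[G]$ is a domain. For linear groups a positive answer follows from the Tits alternative. Beyond these, the closest result we know of in arbitrary dimension is due to Fisher \cite[Th.~7.4]{Fisher}: an amenable group that is virtually residually finite rationally solvable (RFRS) and of type $FP$ over $\Q$ is virtually polycyclic. His proof repeatedly applies a higher-dimensional form of Kielak's fibring theorem \cite{Kielak}. More recently, Fisher and Klinge \cite{FK} and Fisher and S\'anchez-Peralta \cite{FS} studied residually poly-$\Z$ groups of type $FP$ over $\Q$. By \cite{FS}, if the top $L^2$-Betti number of such a group vanishes, then the kernel of some poly-$\Z$ quotient has smaller dimension. This kernel need not be of type $FP$, so the argument cannot be repeated. We will avoid finiteness properties altogether.

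A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. For amenable groups this is equivalent to being left-orderable (\cite{BH}, \cite{Morris}). By a \emph{normal series} of $G$ we mean a set of normal subgroups that is totally ordered by inclusion, contains $1$ and $G$, and is closed under arbitrary unions and intersections. Its order type is unrestricted. Its \emph{factors} are the quotients $B/A$, where $A<B$ are members with no member strictly between them. Our first main result is the following.

\begin{thma}
Let $G$ be an amenable group of finite homological dimension over some non-zero commutative ring. If $G$ has a normal series whose factors are locally indicable and elementary amenable, then $G$ is solvable of finite Hirsch length.
\end{thma}

The rational derived series of $G$ is defined by $G^{(0)}_{\Q}=G$ and
\[ G^{(i+1)}_{\Q}=\ker\big(G^{(i)}_{\Q}\rightarrow \Ho_1(G^{(i)}_{\Q},\Q)\big). \]
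One calls $G$ \emph{residually rationally solvable} if these subgroups intersect trivially. Examples are residually torsion-free nilpotent groups, residually poly-$\Z$ groups and RFRS groups.

\begin{cor}
An amenable group $G$ of finite cohomological dimension is solvable in each of the following cases.
\begin{enumerate}[(a)]
\item $G$ is residually rationally solvable or, more generally, residually (locally indicable and elementary amenable).
\item $\Ho_1(N,\Q)\neq 0$ for every non-trivial normal subgroup $N$ of $G$.
\item $G$ is bi-orderable and its finitely generated subgroups have subexponential growth.
\end{enumerate}
\end{cor}

Torsion-free solvable groups of finite Hirsch length are virtually nilpotent-by-(free abelian) (see \cite[Section 5.2]{LR}). The question above is therefore equivalent to asking whether amenable groups of finite cohomological dimension are virtually residually rationally solvable. We do not settle it in general, nor for all locally indicable groups, since our proof needs the members of the series to be normal. In particular, Theorem A does not replace Degrijse's theorem, which has no residual hypothesis.

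All $L^2$-Betti numbers of an infinite amenable group vanish by \cite{CG}. Our second main result shows that this vanishing, along a suitable chain of subgroups, already forces infinite dimension. We call a sequence
\[ G=N_0\supseteq N_1\supseteq N_2\supseteq\cdots \]
of normal subgroups of $G$ an \emph{admissible chain} if $\bigcap_i N_i=1$ and every $G/N_i$ is amenable and locally indicable.

\begin{thmb}
Let $G$ be a countable group of finite homological dimension over $\Q$ and let $(N_i)$ be an admissible chain in $G$. Then $N_i$ has a non-zero $L^2$-Betti number for all sufficiently large $i$.
\end{thmb}

\begin{cor}
Let $G$ be a countable residually rationally solvable group of finite homological dimension over $\Q$. Then either $G$ is solvable, or $G^{(i)}_{\Q}$ has a non-zero $L^2$-Betti number in positive degree for all sufficiently large $i$.
\end{cor}

We will deduce Theorem A from a statement about chain complexes.

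\begin{thmc}
Let $G$ be an amenable group with an admissible chain all of whose terms are non-trivial, and let $k$ be a field. Let $X$ be a non-negative chain complex of free right $k[G]$-modules whose homology is non-zero and is finite-dimensional over $k$ in each degree. Then for arbitrarily large $n$ there is a $k[G]$-module $M$ with $\Ho_n(X\otimes_{k[G]}M)\neq 0$.
\end{thmc}

\begin{cor}
An amenable, residually rationally solvable group is solvable if it admits a non-empty finite-dimensional free $G$-CW-complex whose homology over some field is finite-dimensional.
\end{cor}

The chain $N_i=2^i\Z$ in $\Z$ shows that local indicability cannot be dropped from Theorems B and C.

Instead of lowering the dimension by passing to subgroups, we raise the degree of a non-zero homology class by changing its coefficients. A cycle involves only finitely many basis elements of a resolution. It can therefore be killed by adjoining finitely many elements of a division ring, and these act on modules of formal series over a sufficiently deep term of the chain. Dividing out the finite series yields a non-zero class one degree higher, with coefficients of the same shape as before. The way we make the division ring act comes from Okun and Schreve \cite{OS} and from \cite{FS}, and rests on an argument of Dubrovin \cite{Dubrovin}. Our iterated quotients of series modules resemble those in Beilinson's construction of higher residues \cite{Beilinson}. The new step is the induction in Proposition \ref{prop: main}.

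\section{Homological dimension}

We refer to \cite{Bieri} for background. Modules are left modules unless we say otherwise. For a non-zero commutative ring $R$, the homological dimension $\hd_R(G)$ is the flat dimension of the trivial $R[G]$-module $R$. It is at most $\cd_{\Z}(G)$ and does not increase on passing to subgroups. If $k$ is the quotient of $R$ by a maximal ideal, then $\hd_k(G)\leq \hd_R(G)$. It will therefore suffice to work over a field, which we denote by $k$.

Hillman \cite{Hillman} extended the Hirsch length $h$ to elementary amenable groups. It is additive in extensions, does not increase on passing to subgroups, and vanishes exactly for locally finite groups. Kropholler and Mart\'inez-P\'erez \cite[Th.~A]{KM} proved that if $S$ is elementary amenable and $\hd_k(S)$ is finite, then $h(S)=\hd_k(S)$.

\begin{lemma}\label{lemma: elementary}
Let $S$ be a locally indicable, elementary amenable group with $\hd_k(S)\leq n$. Then $S$ is solvable of derived length at most $n$, and $\bigoplus_i \Ho_i(S,k)$ has dimension at most $2^n$.
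\end{lemma}

\begin{proof}
We have $h(S)\leq n$, and we derive both conclusions from this inequality by induction on $n$. If $n=0$, then $S$ is locally finite and hence trivial. Let $n>0$. Both conclusions pass to directed unions, so we may assume that $S$ is finitely generated and non-trivial. Then $S$ maps onto $\Z$ with a kernel $K$ satisfying $h(K)\leq n-1$. The bound on the derived length follows by induction. By the Wang sequence, the total homology of $S$ has at most twice the dimension of that of $K$.
\end{proof}

The next lemma extracts an admissible chain from a normal series.

\begin{lemma}\label{lemma: series}
Let $G$ be an amenable group with a normal series $\mathcal{S}$ whose factors are locally indicable and elementary amenable.
\begin{enumerate}[(a)]
\item Every subgroup of $G$ has such a series, and $G/A$ is locally indicable for every $A\in\mathcal{S}$.
\item If $G$ is countable and not elementary amenable, then it has an elementary amenable normal subgroup $S$ such that $G/S$ has an admissible chain all of whose terms are non-trivial.
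\end{enumerate}
\end{lemma}

\begin{proof}
For a non-trivial finitely generated subgroup $K$ of $G$, let $K^+$ be the intersection of the members of $\mathcal{S}$ that contain $K$, and let $K^-$ be the union of the other members. As $K$ is finitely generated, it is not contained in $K^-$. Hence $K^+/K^-$ is a factor in which $K$ has non-trivial image. If $A\in \mathcal{S}$ does not contain $K$, then $A\subseteq K^-$, so $KA/A$ maps onto $\Z$. Thus $G/A$ is locally indicable.

Intersecting $\mathcal{S}$ with a subgroup $H$ gives a normal series of $H$. Given a factor $B'/A'$ of this series, let $K$ be generated by an element of $B'\setminus A'$. Then $B'=K^+\cap H$ and $A'=K^-\cap H$, so $B'/A'$ embeds in $K^+/K^-$. This proves (a).

For (b), let $S$ be the union of the elementary amenable members of $\mathcal{S}$. It is an elementary amenable member of $\mathcal{S}$, so $S\neq G$. Let $B$ be the intersection of the members that properly contain $S$. If $B\neq S$, then $B/S$ is a factor and $B$ is elementary amenable, which is impossible. So $B=S$. Since $G$ is countable, there are members $G=G_0\supseteq G_1\supseteq\cdots$ that properly contain $S$ and have intersection $S$. By (a), the groups $G_i/S$ form an admissible chain in $G/S$.
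\end{proof}

\section{Formal series and non-commutative localisation}

Let $G$ be a locally indicable group, and let $D$ be a division ring that contains $k[G]$ and is generated by it. For a subgroup $H$ of $G$, write $D_H$ for the division subring generated by $k[H]$. One calls $D$ a \emph{Linnell division ring} for $k[G]$ if the multiplication map
\[ k[G]\otimes_{k[H]}D_H\rightarrow D \]
is injective for every $H$. We need two examples.

First suppose that $G$ is amenable. For every subgroup $H$, the ring $k[H]$ is a domain because $H$ is left-orderable (\cite{BH}), and it is a left and right Ore domain by \cite{Tamari}. Let $D$ be the ring of fractions of $k[G]$. Then $D_H$ is the ring of fractions of $k[H]$, and in particular it is flat over $k[H]$. Clearing denominators on the right shows that $D$ is a Linnell division ring. This example suffices for Theorems A and C.

Next suppose that $G$ is countable and $k=\Q$. By Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}, the division closure $D$ of $\Q[G]$ in the algebra of operators affiliated to the group von Neumann algebra is a Hughes-free division ring. It is a Linnell division ring by \cite[Cor.~8.3]{Grater}. For every subgroup $H$ one has (see \cite[Ch.~10]{Luck})
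\begin{equation}\label{eq: betti}
b_n^{(2)}(H)=\dim_{D_H}\Ho_n(H,D_H).
\end{equation}

We will let $D$ act on formal series. Let $I$ be a totally ordered set and let $(V_x)_{x\in I}$ be a family of vector spaces. Denote by $\widehat{V}$ the space of all $v\in\prod_x V_x$ whose support is well-ordered. We call a linear map $f:\widehat{V}\rightarrow\widehat{V}$ \emph{triangular} if there are an order automorphism $\sigma$ of $I$ and linear maps $f_x:V_x\rightarrow V_{\sigma(x)}$ with the following property. Whenever $v$ vanishes at all indices below $x$, the series $f(v)$ vanishes at all indices below $\sigma(x)$, and
\[ f(v)_{\sigma(x)}=f_x(v_x). \]
We refer to the $f_x$ as the \emph{diagonal maps} of $f$. A composite of triangular maps is triangular, and its diagonal maps are the corresponding composites. The following lemma is an abstract form of the argument of Dubrovin \cite{Dubrovin}.

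\begin{lemma}\label{lemma: triangular}
A triangular map $f$ with bijective diagonal maps is bijective. Its inverse is triangular, with diagonal maps $f_x^{-1}$.
\end{lemma}

\begin{proof}
If $v\neq 0$ and $x=\min\supp(v)$, then $f(v)\neq 0$ and $\min\supp(f(v))=\sigma(x)$. This gives injectivity, and it gives the last assertion once we know that $f$ is onto.

Fix $u\in\widehat{V}$. Let $\mathcal{P}$ be the set of all $v\in\widehat{V}$ such that every element of $\supp(u-f(v))$ is larger than every element of $\sigma(\supp(v))$. It contains $0$. Write $v\preceq v'$ if every element of $\supp(v'-v)$ is larger than every element of $\supp(v)$, that is, if $v$ is an initial part of $v'$.

The members of a non-empty chain in $\mathcal{P}$ are initial parts of a series $v$ whose support is the union of their supports. This union is well-ordered. If $x\in\supp(v)$, choose $v'$ in the chain with $x\in\supp(v')$. Both $u-f(v')$ and $f(v-v')$ are supported strictly above $\sigma(x)$, and hence so is $u-f(v)$. Thus $v\in\mathcal{P}$.

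By Zorn's lemma, $\mathcal{P}$ has a maximal element $v$. Suppose that $r=u-f(v)$ is non-zero, and write $\min\supp(r)=\sigma(x)$. Then $x$ is larger than every element of $\supp(v)$. Choose $w\in V_x$ with $f_x(w)=r_{\sigma(x)}$. Since $r-f(w)$ is supported strictly above $\sigma(x)$, the series $v+w$ lies in $\mathcal{P}$. This contradicts maximality, so $u=f(v)$.
\end{proof}

For the rest of this section, fix a Linnell division ring $D$ for $k[G]$. Let $B\subseteq A$ be normal subgroups of $G$, and suppose that $A/B$ is equipped with a left-invariant order. For $x\in A/B$, let $t_x\in A$ be a representative and let $k[x]=t_xk[B]$ be the span of the coset $x$. For a $k[B]$-module $W$, put $xW=k[x]\otimes_{k[B]}W$ and define
\[ \Ind_{A/B}(W)=\bigoplus_{x\in A/B}xW, \]
\[ \Ser_{A/B}(W)=\Big\{v\in\prod_{x\in A/B}xW \ \Big|\ \supp(v)\text{ is well-ordered}\Big\}, \]
\[ \Psi_{A/B}(W)=\Ser_{A/B}(W)/\Ind_{A/B}(W). \]
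These are $k[A]$-modules, because left translations preserve the order. The last two depend on the order, which we suppress from the notation.

Let $R$ be a ring with $k[B]\subseteq R\subseteq D_B$ that is \emph{$G$-invariant}, meaning invariant under conjugation by $G$. We write $RA$ for the subring of $D$ generated by $R$ and $A$. It is $G$-invariant and satisfies $k[A]\subseteq RA\subseteq D_A$. Since $D$ is a Linnell division ring,
\[ RA=\bigoplus_{x\in A/B}t_xR. \]
This is a grading by $A/B$, and we write $p_x$ for the homogeneous components of an element $p\in RA$.

\begin{lemma}\label{lemma: functors}
With the notation above, the following hold.
\begin{enumerate}[(a)]
\item The functor $\Psi_{A/B}$ is exact.
\item If $W$ is an $R$-module, then the $k[A]$-module structures on $\Ser_{A/B}(W)$ and $\Psi_{A/B}(W)$ extend to $RA$-module structures.
\item In the situation of (b), every non-zero $p\in RA$ acts on $\Ser_{A/B}(W)$ by a triangular map. Its diagonal map at $x$ is multiplication by a non-zero homogeneous component of $p$, which depends on $x$ and on the order but not on $W$.
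\item If the support of a non-zero $p\in k[A]$ maps injectively to $A/B$, then $p$ acts bijectively on $\Ser_{A/B}(W)$ for every $k[B]$-module $W$.
\item Let $C\subseteq B$ be normal in $G$, let $B/C$ be left-ordered, and give $A/C$ the lexicographic order in which images in $A/B$ are compared first. Then there is an isomorphism of $k[A]$-modules
\[ \Ser_{A/C}(W)\cong\Ser_{A/B}(\Ser_{B/C}(W)), \]
natural in the $k[C]$-module $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors $\Ind_{A/B}$ and $\Ser_{A/B}$ are exact, since preimages can be chosen coordinatewise without enlarging supports. The snake lemma gives (a).

For (b), identify $xW$ with $t_xR\otimes_RW$. An element of $t_yR$ then maps $xW$ to $(yx)W$. This defines an action of $RA$ on $\prod_x xW$ that preserves both finite and well-ordered supports.

For (c), let $Y$ be the finite set of all $y$ with $p_y\neq 0$, and put $\sigma(x)=\min_{y\in Y}yx$. The map $\sigma$ is strictly increasing, and $x\mapsto\max_{y\in Y}y^{-1}x$ is its inverse. For given $x$, the minimum is attained at exactly one $y\in Y$. If $v$ vanishes below $x$, then $pv$ vanishes below $\sigma(x)$ and has component $p_yv_x$ at $\sigma(x)$.

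In (d), every non-zero homogeneous component of $p$ is a scalar multiple of a group element. So (d) follows from (c), with $R=k[B]$, and Lemma \ref{lemma: triangular}.

Finally, a subset of $A/C$ is well-ordered if and only if its image in $A/B$ and its intersections with the cosets of $B/C$ are well-ordered. Grouping coordinates by these cosets gives (e).
\end{proof}

\begin{lemma}\label{lemma: division}
Suppose that the left-ordered group $A/B$ is amenable. Then every element of $D_A$ has the form $p^{-1}q$ with $p,q\in D_BA$. For every $D_B$-module $U$, the $k[A]$-module structure on $\Ser_{A/B}(U)$ extends uniquely to a $D_A$-module structure.
\end{lemma}

\begin{proof}
Put $\Lambda=D_BA$. Its non-zero homogeneous elements are units. By Lemmas \ref{lemma: functors}(c) and \ref{lemma: triangular}, every non-zero element of $\Lambda$ acts bijectively on $\Ser_{A/B}(U)$. As $\Lambda$ is a submodule of $\Ser_{A/B}(D_B)$, it follows that $\Lambda$ is a domain.

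We check the left Ore condition by Tamari's argument \cite{Tamari}. Let $p,q\in\Lambda$ be non-zero and let $Y\subseteq A/B$ be the union of their supports. By amenability there is a finite set $F\subseteq A/B$ with $|FY|<2|F|$. On pairs of elements of $\Lambda$ supported in $F$, the map $(u,v)\mapsto up-vq$ is left $D_B$-linear, and a dimension count shows that it has a non-zero kernel. So $\Lambda$ is a left Ore domain.

Its ring of left fractions is a division subring of $D_A$ containing $k[A]$, and hence equals $D_A$. By the universal property of localisation, the action of $\Lambda$ extends to $D_A$. The extension is unique, because two ring homomorphisms defined on $D_A$ that agree on $k[A]$ agree on a division subring containing $k[A]$.
\end{proof}

Now let $(N_i)$ be an admissible chain in $G$. We call a left order on $N_l/N_m$ \emph{lexicographic} if it is obtained by repeating the construction in Lemma \ref{lemma: functors}(e), starting from left orders on the groups $N_i/N_{i+1}$ with $l\leq i<m$. Such orders exist by \cite{BH}.

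When the groups $N_i/N_{i+1}$ are bi-ordered, the next proposition follows from \cite[Th.~5.1]{OS} and \cite[Section 3]{FS}. We adapt the argument of Okun and Schreve to left orders.

\begin{proposition}\label{prop: rings}
Let $N=N_l$ be a term of the chain. There are $G$-invariant subrings
\[ k[N]\subseteq R_l\subseteq R_{l+1}\subseteq\cdots \]
with union $D_N$ such that, for every $m\geq l$ and every lexicographic order on $N/N_m$, the action of $k[N]$ on $\Ser_{N/N_m}(k[N_m])$ extends to an action of $R_m$.
\end{proposition}

\begin{proof}
Let $R_m$ be the set of all $d\in D_N$ with the following property. For every lexicographic order on $N/N_m$, every $D_{N_m}$-module $U$ and every $k[N_m]$-submodule $W$ of $U$, the action of $d$ on $\Ser_{N/N_m}(U)$ given by Lemma \ref{lemma: division} maps $\Ser_{N/N_m}(W)$ into itself.

Clearly $R_m$ is a subring containing $k[N]$. Taking $U=D_{N_m}$ and $W=k[N_m]$ gives the required action. Conjugation by an element of $G$ is an automorphism of $D$ that preserves every $N_i$ and every $D_{N_i}$, and it permutes the lexicographic orders. Hence $R_m$ is $G$-invariant.

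Let $m'\geq m$. Consider a lexicographic order on $N/N_{m'}$, a $D_{N_{m'}}$-module $U'$ and a $k[N_{m'}]$-submodule $W'$ of $U'$. Using the induced orders, put
\begin{equation}\label{eq: UW}
U=\Ser_{N_m/N_{m'}}(U'),\qquad W=\Ser_{N_m/N_{m'}}(W').
\end{equation}
By Lemma \ref{lemma: division}, $U$ is a $D_{N_m}$-module, and $W$ is a $k[N_m]$-submodule of it. Lemma \ref{lemma: functors}(e) gives an isomorphism
\begin{equation}\label{eq: transitive}
\Ser_{N/N_{m'}}(U')\cong\Ser_{N/N_m}(U)
\end{equation}
that carries $\Ser_{N/N_{m'}}(W')$ onto $\Ser_{N/N_m}(W)$. It is $D_N$-linear by the uniqueness in Lemma \ref{lemma: division}. Therefore $R_m\subseteq R_{m'}$.

Since $k[N]$ generates $D_N$ as a division ring, it remains to show that $\bigcup_m R_m$ is closed under taking inverses. Let $d\in R_m$ be non-zero, and write $d=p^{-1}q$ with $p,q\in D_{N_m}N$. Let $T$ be the finite set of those products $p_a^{-1}q_b$, formed from non-zero homogeneous components of $p$ and $q$, that lie in $k[N]$. Because the chain has trivial intersection, we can choose $m'\geq m$ such that the support of each element of $T$ maps injectively to $N/N_{m'}$. We claim that $d^{-1}\in R_{m'}$.

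Fix a lexicographic order on $N/N_{m'}$, and give $N/N_m$ the induced order. By Lemmas \ref{lemma: functors}(c) and \ref{lemma: triangular}, the element $d$ acts on $\Ser_{N/N_m}(U)$ by a triangular map for every $D_{N_m}$-module $U$. Its diagonal map $xU\rightarrow\sigma(x)U$ is multiplication by an element $d_x$ of the form $p_a^{-1}q_b$, and neither $\sigma$ nor $d_x$ depends on $U$.

Take first $U=D_{N_m}$ and $W=k[N_m]$, so that $xU=t_xD_{N_m}$ and $xW=k[x]$. Apply $d$ to the series whose only term is $t_x$. The component of the result at $\sigma(x)$ is $d_xt_x$, and it lies in $k[\sigma(x)]$ because $d\in R_m$. Hence $d_x\in T$ and
\[ e_x=t_{\sigma(x)}^{-1}d_xt_x\in k[N_m]. \]
As $N_{m'}$ is normal, the support of $e_x$ maps injectively to $N_m/N_{m'}$.

Now let $W'\subseteq U'$ be arbitrary, and define $W\subseteq U$ by \eqref{eq: UW}. Since $d\in R_m$, it restricts to a triangular map of $\Ser_{N/N_m}(W)$. After identifying $xW$ and $\sigma(x)W$ with $W$ by means of the coset representatives, its diagonal map at $x$ is multiplication by $e_x$. This is bijective by Lemma \ref{lemma: functors}(d). By Lemma \ref{lemma: triangular}, $d$ maps $\Ser_{N/N_m}(W)$ onto itself, and therefore so does $d^{-1}$. In view of \eqref{eq: transitive}, this proves the claim.
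\end{proof}

\section{Proofs of the main results}

All three theorems follow from the next proposition.

\begin{proposition}\label{prop: main}
Let $G$ be a group with an admissible chain $(N_i)$, and let $D$ be a Linnell division ring for $k[G]$. Let $X$ be a non-negative chain complex of free right $k[G]$-modules such that $X\otimes_{k[N_i]}D_{N_i}$ is exact for every $i$. If $\Ho_r(X)\neq 0$, then for every $j\geq 0$ there is a $k[G]$-module $M_j$ with
\[ \Ho_{r+j}(X\otimes_{k[G]}M_j)\neq 0. \]
\end{proposition}

\begin{proof}
We will choose terms $G=L_0\supseteq L_1\supseteq\cdots$ of the chain, together with left orders on the groups $L_{j-1}/L_j$. Once these have been chosen up to $L_j$, put
\[ \Phi_j=\Psi_{L_0/L_1}\circ\Psi_{L_1/L_2}\circ\cdots\circ\Psi_{L_{j-1}/L_j},\qquad M_j=\Phi_j(k[L_j]). \]
By Lemma \ref{lemma: functors}(a), $\Phi_j$ is an exact functor from $k[L_j]$-modules to $k[G]$-modules. We take $\Phi_0$ to be the identity, so that $M_0=k[G]$ and the assertion holds for $j=0$.

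Assume that the assertion holds for $j$. Write $L=L_j$ and $n=r+j$, and choose a cycle $z\in X_n\otimes_{k[G]}M_j$ that is not a boundary. Fix a basis of each $X_i$. There is a submodule $F\subseteq X_n$, spanned by finitely many basis elements, such that $z\in F\otimes_{k[G]}M_j$. Choose $F'\subseteq X_{n-1}$, also spanned by finitely many basis elements, with $\partial F\subseteq F'$.

Consider the ring $\Lambda=D_LG$. As a left $k[G]$-module it is isomorphic to $k[G]\otimes_{k[L]}D_L$, so the complex
\[ X\otimes_{k[G]}\Lambda\cong X\otimes_{k[L]}D_L \]
is exact. Being a non-negative complex of free right $\Lambda$-modules, it has a $\Lambda$-linear contracting homotopy $s$. The values of $s$ on the basis elements of $F$ and $F'$ involve only finitely many elements of $\Lambda$. Let $R_m$ be the rings given by Proposition \ref{prop: rings} for $N=L$. Then $\Lambda$ is the ascending union of the rings $R_mG$, so we can choose $m$ such that these finitely many elements lie in $\Lambda_0=R_mG$.

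Since $X$ is free, $X\otimes_{k[G]}\Lambda_0$ is a subcomplex of $X\otimes_{k[G]}\Lambda$. Thus $s$ restricts to $\Lambda_0$-linear maps
\[ F\otimes_{k[G]}\Lambda_0\rightarrow X_{n+1}\otimes_{k[G]}\Lambda_0,\qquad F'\otimes_{k[G]}\Lambda_0\rightarrow X_n\otimes_{k[G]}\Lambda_0, \]
and $\partial s+s\partial$ is the inclusion of $F\otimes_{k[G]}\Lambda_0$ into $X_n\otimes_{k[G]}\Lambda_0$. Tensoring over $\Lambda_0$, we obtain the following.
\begin{enumerate}
\item[$(\ast)$] For every $\Lambda_0$-module $V$, every cycle in $F\otimes_{k[G]}V$ is a boundary in $X\otimes_{k[G]}V$.
\end{enumerate}

Put $L_{j+1}=N_m$, choose a lexicographic order on $L/L_{j+1}$, and let
\[ W=\Ser_{L/L_{j+1}}(k[L_{j+1}]). \]
Since $\Ind_{L/L_{j+1}}(k[L_{j+1}])=k[L]$, there is an exact sequence of $k[L]$-modules
\[ 0\rightarrow k[L]\rightarrow W\rightarrow\Psi_{L/L_{j+1}}(k[L_{j+1}])\rightarrow 0. \]
Applying $\Phi_j$ gives an exact sequence of $k[G]$-modules
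\begin{equation}\label{eq: step}
0\rightarrow M_j\rightarrow\Phi_j(W)\rightarrow M_{j+1}\rightarrow 0.
\end{equation}

By Proposition \ref{prop: rings}, $W$ is a module over the $G$-invariant ring $R_m$. We apply Lemma \ref{lemma: functors}(b) once for each of the $j$ functors that make up $\Phi_j$. This produces modules over the $G$-invariant rings $R_mL_{j-1},\dots,R_mL_0$ in turn. Hence the $k[G]$-module structure on $\Phi_j(W)$ extends to a module structure over $R_mG=\Lambda_0$. By $(\ast)$, the image of $z$ in $X\otimes_{k[G]}\Phi_j(W)$ is a boundary.

As $X$ is free, \eqref{eq: step} yields an exact sequence
\[ \Ho_{n+1}(X\otimes_{k[G]}M_{j+1})\rightarrow\Ho_n(X\otimes_{k[G]}M_j)\rightarrow\Ho_n(X\otimes_{k[G]}\Phi_j(W)). \]
The class of $z$ is a non-zero element of the kernel of the second map. So the group on the left is non-zero, which completes the induction.
\end{proof}

\noindent\emph{Proof of Theorem C.} Let $(N_i)$ be the given chain. The group $G$ is residually locally indicable and hence locally indicable. Let $D$ be the ring of fractions of $k[G]$. Each $N_i$ is non-trivial and torsion-free, so $k[N_i]$ is infinite-dimensional. Every element of the finite-dimensional module $\Ho_n(X)$ is therefore annihilated by a non-zero element of $k[N_i]$. Since $D_{N_i}$ is flat over $k[N_i]$, we obtain
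\[ \Ho_n(X\otimes_{k[N_i]}D_{N_i})\cong\Ho_n(X)\otimes_{k[N_i]}D_{N_i}=0 \]
for all $n$ and $i$. Now apply Proposition \ref{prop: main}. \qed

\medskip

\noindent\emph{Proof of Theorem A.} Choose a field $k$ with $d=\hd_k(G)<\infty$. By Lemma \ref{lemma: series}(a), $G$ is locally indicable. By Lemma \ref{lemma: elementary} and \cite[Th.~A]{KM}, it suffices to prove that $G$ is elementary amenable. This can be checked on finitely generated subgroups, which inherit the hypotheses by Lemma \ref{lemma: series}(a). We may thus assume that $G$ is countable.

Suppose that $G$ is not elementary amenable. Let $S$ be the normal subgroup given by Lemma \ref{lemma: series}(b), and put $Q=G/S$. Take a free resolution $P$ of the trivial right $k[G]$-module $k$, and let
\[ X=P\otimes_{k[G]}k[Q]. \]
This is a non-negative complex of free right $k[Q]$-modules. By Shapiro's lemma its homology is $\Ho_\ast(S,k)$, which is non-zero in degree zero and is finite-dimensional by Lemma \ref{lemma: elementary}. Theorem C provides an integer $n>d$ and a $k[Q]$-module $M$ with
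\[ \Ho_n(G,M)=\Ho_n(X\otimes_{k[Q]}M)\neq 0. \]
This contradicts $\hd_k(G)=d$. \qed

\medskip

\noindent\emph{Proof of Corollary 1.} In each case we give a normal series to which Theorem A applies.

For (a), well-order a family of normal subgroups that has trivial intersection and whose quotients are locally indicable and elementary amenable. The intersections of its initial segments, starting with $G$, form a normal series. Each factor embeds in one of the given quotients. This covers residually rationally solvable groups, because $G/G^{(i)}_{\Q}$ is solvable and locally indicable.

For (b), continue the rational derived series transfinitely, taking intersections at limit ordinals. Its terms are normal in $G$, so by assumption it descends strictly until it reaches $1$. Its factors are torsion-free abelian.

For (c), fix a bi-invariant order on $G$. The convex subgroups are totally ordered by inclusion, are closed under unions and intersections, and are permuted by conjugation. If $A<B$ are consecutive convex subgroups, then $A$ is normal in $B$ and $B/A$ embeds in $\mathbb{R}$ by H\"older's theorem. So we only have to show that every convex subgroup $C$ is normal in $G$; this is known (compare \cite{LMR}) and the argument is short. If $C$ is not normal, there is a $t\in G$ with $C\subsetneq tCt^{-1}$. Choose $x\in tCt^{-1}\setminus C$ and put $x_i=t^ixt^{-i}$. Then $t^iCt^{-i}$ contains $x_0,\dots,x_{i-1}$ but not $x_i$. Hence the $2^n$ elements $x_0^{\epsilon_0}\cdots x_{n-1}^{\epsilon_{n-1}}$ with $\epsilon_i\in\{0,1\}$ are distinct. Each has length at most $3n$ in $x$ and $t$, so $\langle x,t\rangle$ has exponential growth, a contradiction. \qed

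\medskip

\noindent\emph{Proof of Corollary 3.} If the group is not solvable, its rational derived series is an admissible chain all of whose terms are non-trivial. Theorem C then applies to the cellular chain complex, which is impossible because this complex vanishes in all large degrees. \qed

\medskip

It remains to treat the groups that are not assumed to be amenable.

\medskip

\noindent\emph{Proof of Theorem B.} Suppose that for infinitely many $i$ all $L^2$-Betti numbers of $N_i$ vanish. These terms form an admissible chain in the first of them, which again has finite homological dimension over $\Q$. We may therefore assume that all $L^2$-Betti numbers of all the $N_i$ vanish. The group $G$ is locally indicable, so $\Q[G]$ has a Linnell division ring $D$ satisfying \eqref{eq: betti}. Let $X$ be a free resolution of the trivial right $\Q[G]$-module $\Q$. It is also a free resolution over each $\Q[N_i]$, so
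\[ \Ho_\ast(X\otimes_{\Q[N_i]}D_{N_i})=\Ho_\ast(N_i,D_{N_i})=0. \]
Proposition \ref{prop: main}, with $r=0$, gives $\Q[G]$-modules $M_j$ such that $\Ho_j(G,M_j)\neq 0$ for every $j$. This contradicts $\hd_{\Q}(G)<\infty$. \qed

\medskip

\noindent\emph{Proof of Corollary 2.} The rational derived series is an admissible chain. If $G$ is not solvable, then every term is infinite and so has vanishing zeroth $L^2$-Betti number. The claim now follows from Theorem B. \qed

\begin{thebibliography}{99}

\bibitem{Beilinson} A. A. Beilinson, \emph{Residues and adeles}, Funct. Anal. Appl. 14 (1980).

\bibitem{Bieri} R. Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematics Notes, 1981.

\bibitem{BH} R. G. Burns and V. W. D. Hale, \emph{A note on group rings of certain torsion-free groups}, Canad. Math. Bull. 15 (1972).

\bibitem{CG} J. Cheeger and M. Gromov, \emph{$L_2$-cohomology and group cohomology}, Topology 25 (1986).

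\bibitem{Degrijse} D. Degrijse, \emph{Amenable groups of finite cohomological dimension and the zero divisor conjecture}, arXiv preprint, 2016.

\bibitem{Dubrovin} N. I. Dubrovin, \emph{Invertibility of the group ring of a right-ordered group over a skew field}, Math. Notes 42 (1987).

\bibitem{Fisher} S. P. Fisher, \emph{Improved algebraic fibrings}, arXiv:2112.00397.

\bibitem{FK} S. P. Fisher and K. Klinge, \emph{Dimension drop in residual chains}, arXiv:2410.08153.

\bibitem{FS} S. P. Fisher and P. S\'anchez-Peralta, \emph{On the top-dimensional $L^2$-Betti number of residually poly-$\Z$ groups}, arXiv:2601.18594.

\bibitem{Grater} J. Gr\"ater, \emph{Free division rings of fractions of crossed products of groups with Conradian left-orders}, Forum Math. 32 (2020).

\bibitem{Hillman} J. A. Hillman, \emph{Elementary amenable groups and $4$-manifolds with Euler characteristic $0$}, J. Austral. Math. Soc. Ser. A 50 (1991).

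\bibitem{HL} J. A. Hillman and P. A. Linnell, \emph{Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable}, J. Austral. Math. Soc. Ser. A 52 (1992).

\bibitem{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. 376 (2020).

\bibitem{Kielak} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).

\bibitem{KM} P. H. Kropholler and C. Mart\'inez-P\'erez, \emph{Homological dimension of elementary amenable groups}, J. Reine Angew. Math. 766 (2020).

\bibitem{LR} J. C. Lennox and D. J. S. Robinson, \emph{The theory of infinite soluble groups}, Oxford University Press, 2004.

\bibitem{LMR} P. Longobardi, M. Maj and A. H. Rhemtulla, \emph{Groups with no free subsemigroups}, Trans. Amer. Math. Soc. 347 (1995).

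\bibitem{Luck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Morris} D. W. Morris, \emph{Amenable groups that act on the line}, Algebr. Geom. Topol. 6 (2006).

\bibitem{OS} B. Okun and K. Schreve, \emph{Orders and fibering}, arXiv:2403.16102.

\bibitem{Tamari} D. Tamari, \emph{A refined classification of semi-groups leading to generalised polynomial rings with a generalised degree concept}, Proceedings of the International Congress of Mathematicians, Amsterdam, 1954.

\end{thebibliography}

\end{document}
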